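\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{dummy}{anything}[section]
\newtheorem{Theorem}[dummy]{Theorem}
\newtheorem{Lemma}[dummy]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{propc}{Proposition C}
\theoremstyle{definition}
\newtheorem{Remark}[dummy]{Remark}
\newtheorem{ccote}[dummy]{}

\newcommand{\cale}{{\mathcal E}}
\newcommand{\calr}{{\mathcal R}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title[Equivariant bundles: a short proof]
{A short proof of the classification of equivariant bundles over
spheres and cohomogeneity one manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hambleton and Hausmann which
classifies $SO(n)$-equivariant principal $G$-bundles over $S^n$ by two
isotropy representations and a double coset. The same argument applies
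to cohomogeneity one manifolds with orbit space an interval, for any
Lie group $G$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Pi$ be a compact Lie group acting on a manifold $X$, and let $G$
be an arbitrary Lie group. A \emph{$(\Pi,G)$-bundle} $\xi$ over $X$
consists of a principal $G$-bundle $E\to X$ and a left action of $\Pi$
on $E$ which covers the action on $X$ and commutes with the right
action of $G$. We work in the $C^\infty$ category, and isomorphisms
cover the identity of $X$. If $a\in E$ lies over a point with
stabilizer $U$, the equation
$$k\,a=a\,\rho(k)\qquad(k\in U)$$
defines a smooth homomorphism $\rho\colon U\to G$, the \emph{isotropy
representation} at $a$. The isotropy representation at $ag$ is
$g^{-1}\rho g$.

These bundles have a homotopy classification, due to T.~tom Dieck
\cite{D} and R.~Lashof \cite{L}. Centralizers of isotropy
representations enter it through the fixed sets of the classifying
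space \cite{LM}. To use it here one would need that general theory,
together with a comparison of topological and smooth bundles.

I.~Hambleton and J.-C.~Hausmann \cite{HH1} found an explicit
classification when $SO(n)$ rotates $S^n$ about its polar axis. They
build model bundles as iterated quotients of
$[-1,1]\times SO(n)\times G$. By means of special liftings of a
meridian, they match bundles with an auxiliary set of classes of pairs
of homomorphisms, which they then describe by double cosets. They
extend the result to cohomogeneity one manifolds, with $G$ compact, by
a second argument resting on K.~J\"anich's classification of special
$\Pi$-manifolds \cite{Ja}. Their later paper \cite{HH2} treats
topological bundles through representations of groupoids.

In this paper we prove both theorems of \cite{HH1} by one elementary
argument. We hold the two isotropy representations fixed, with no
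compatibility assumed, and let only the gluing vary. A bundle is then
described by one element of $G$ intertwining their restrictions to the
principal isotropy group, and an isomorphism by one path of such
elements. The compatibility condition and the double cosets are read
off together. The quotient models, the auxiliary set and J\"anich's
theory are not needed, nor is the compactness of $G$. We use only
parallel transport and, for general $X$, the slice theorem on the base.

The tools are not new. Clutching is classical \cite[\S\,18]{St}, and
has been applied to equivariant vector bundles over spheres by
H.~Matsunaga \cite{Ma} and M.~K.~Kim \cite{K}. Radial trivialization
by an invariant connection, and the function $\alpha(A)\beta(A)^{-1}$,
come from \cite{HH1}. For $z=e$, the gluing in Section~\ref{general}
is that of K.~Grove and W.~Ziller \cite[Prop.\,1.6]{GZ}. Absorbing a
path of gluings between two ends is familiar from the classification
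of cohomogeneity one manifolds themselves \cite[IV.8]{B}. Our
contribution is the shorter route through these ideas.

The results are stated in Section~\ref{statement} and proved in
Sections~\ref{prelim} and~\ref{proofs}. Section~\ref{examples} gives
two examples, and Section~\ref{general} treats cohomogeneity one
manifolds. We do not revisit the part of \cite{HH1} concerning orbit
spaces of higher dimension. Numbered references to \cite{HH1} are to
its arXiv version.

\section{Statement of results}\label{statement}

Let $n\geq2$, and let $SO(n)$ act on $S^n\subset\mathbf R^{n+1}$
through the first $n$ coordinates. The meridian
$$c(t)=(0,\dots,0,\cos(\pi t/2),\sin(\pi t/2)),\qquad t\in I=[-1,1],$$
joins the two fixed points. Its interior points have stabilizer
$H=SO(n-1)$.

Write $\cale(n,G)$ for the set of isomorphism classes of
$(SO(n),G)$-bundles over $S^n$, and $\calr(n,G)$ for the set of
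conjugacy classes of smooth homomorphisms $SO(n)\to G$. The isotropy
representations over $c(-1)$ and $c(1)$ give a map
$$J\colon\cale(n,G)\to\calr(n,G)\times\calr(n,G).$$

The underlying principal bundle of $\xi$ is classified as follows
\cite[\S\,18]{St}. Take sections $s_\pm$ over $S^n-\{c(\mp1)\}$ which
agree at $c(0)$, and write $s_+=s_-\psi$. The restriction of $\psi$ to
the equator defines the characteristic class
$C(\xi)\in\pi_{n-1}(G)/\pi_0(G)$. For homomorphisms
$\alpha,\beta\colon SO(n)\to G$ which agree on $H$, let
$\bar\psi(\alpha,\beta)\colon S^{n-1}\to G$ be the map
$A\,c(0)\mapsto\alpha(A)\beta(A)^{-1}$.

The next three statements are those of \cite[\S\,2]{HH1}, with the
same lettering. The main one is Theorem~B.

\begin{thma}
If $G$ is connected, then
$J\colon\cale(2,G)\to\calr(2,G)\times\calr(2,G)$ is bijective, and
$J(\xi)=([\alpha],[\beta])$ implies $C(\xi)=[\bar\psi(\alpha,\beta)]$.
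\end{thma}

For a homomorphism $\varphi$ into $G$, let $Z_\varphi$ be the
centralizer of its image.

\begin{thmb}
Let $G$ be any Lie group, let $n\ge2$, and let
$\alpha,\beta\colon SO(n)\to G$ be smooth homomorphisms.
\begin{enumerate}
\item The pair $([\alpha],[\beta])$ is in the image of $J$ if and only
if $\alpha|_H$ and $\beta|_H$ are conjugate in $G$.
\item If $\alpha|_H=\beta|_H=\gamma$, there is a bijection
$$J^{-1}([\alpha],[\beta])\cong
\pi_0(Z_\alpha)\backslash\pi_0(Z_\gamma)/\pi_0(Z_\beta).$$
\end{enumerate}
\end{thmb}

A smooth lifting $\tilde c\colon I\to E$ of $c$ is called
\emph{isotropic} if the isotropy representation at $\tilde c(t)$,
restricted to $H$, does not depend on $t$.

\begin{propc}
If $\alpha$ and $\beta$ are the isotropy representations at the points
$\tilde c(-1)$ and $\tilde c(1)$ of an isotropic lifting, then
$C(\xi)=[\bar\psi(\alpha,\beta)]$.
\end{propc}

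The cohomogeneity one version of Theorem~B is Theorem~\ref{cohom}.

\section{Preliminary constructions}\label{prelim}

\begin{ccote}\label{discs}{\it The two discs.}
Put $\Pi=U_-=U_+=SO(n)$ and $D_\pm=S^n-\{c(\mp1)\}$. The redundant
names will allow us to reuse the proofs in Section~\ref{general}.
Polar coordinates at the poles show the following.
\begin{itemize}
\item[(D1)] Up to equivariant diffeomorphism, $D_\pm$ is an open ball
about the origin in an orthogonal representation of $U_\pm$. Its
centre is $c(\pm1)$, and $c$ runs along a radius.
\item[(D2)] The map $(kH,t)\mapsto k\,c(t)$ is a diffeomorphism from
$U_\pm/H\times(-1,1)$ onto $D_\pm-\{c(\pm1)\}$.
\end{itemize}
\end{ccote}

\begin{ccote}\label{frames}{\it Frames.}
Fix any two smooth homomorphisms $\rho_\pm\colon U_\pm\to G$. Put
$Z_\pm=Z_{\rho_\pm}$ and
$$T=\{z\in G\mid \rho_-(h)\,z=z\,\rho_+(h)\text{ for all }h\in H\}.$$
If $T$ is not empty, it is a coset of the centralizer of $\rho_-(H)$,
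and so a submanifold of $G$. Note that $Z_-TZ_+=T$.

For $z\in T$, a \emph{$z$-frame} of $\xi$ is a pair of smooth sections
$s_\pm\colon D_\pm\to E$ such that
\begin{align}
k\,s_\pm(x)&=s_\pm(kx)\,\rho_\pm(k)&&(k\in U_\pm,\ x\in D_\pm),
\label{F1}\\
s_+(c(t))&=s_-(c(t))\,z&&(|t|<1).\label{F2}
\end{align}
\end{ccote}

\begin{Lemma}\label{exist}
One has $J(\xi)=([\rho_-],[\rho_+])$ if and only if $\xi$ has a
$z$-frame for some $z\in T$.
\end{Lemma}

\begin{proof}
Given a frame, evaluate \eqref{F1} at the centres to find $J(\xi)$.

Conversely, choose points $a_\pm$ over $c(\pm1)$ with isotropy
representations $\rho_\pm$. Average a connection form over the compact
group $\Pi$ to get an invariant connection. Let $s_\pm(x)$ be the
parallel transport of $a_\pm$ along the segment $\tau\mapsto\tau x$,
$0\le\tau\le1$, of the ball $D_\pm$. These segments depend smoothly on
$x$, also at $x=0$, so $s_\pm$ is smooth. An element $k\in U_\pm$
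preserves segments and horizontality, and sends $a_\pm$ to
$a_\pm\rho_\pm(k)$. This gives \eqref{F1}.

Both $s_-\circ c$ and $s_+\circ c$ are horizontal over $(-1,1)$, so
\eqref{F2} holds for a constant $z\in G$. Applying $h\in H$ to
\eqref{F2} and using \eqref{F1} gives $z\rho_+(h)=\rho_-(h)z$.
\end{proof}

\begin{Lemma}\label{glue}
For each $z\in T$ there is a bundle $\xi_z$ with a $z$-frame, and it
is unique up to isomorphism.
\end{Lemma}

\begin{proof}
In the trivializations $(x,g)\mapsto s_\pm(x)g$ given by a $z$-frame,
\eqref{F1} says that $A\in SO(n)$ acts by
$(x,g)\mapsto(Ax,\rho_\pm(A)g)$. Applying $A$ to \eqref{F2} gives
$s_+=s_-\psi_z$, where
\begin{equation}\label{psi}
\psi_z(A\,c(t))=\rho_-(A)\,z\,\rho_+(A)^{-1}.
\end{equation}
Thus the action and the transition function are both determined, which
proves uniqueness.

For any $z\in T$, the right side of \eqref{psi} depends only on $AH$.
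By (D2) it defines a smooth function on $D_-\cap D_+$, and
$\psi_z(Ax)\rho_+(A)=\rho_-(A)\psi_z(x)$. Hence gluing
$(x,g)\in D_+\times G$ to $(x,\psi_z(x)g)\in D_-\times G$ respects the
above actions. The sections $x\mapsto(x,e)$ form a $z$-frame of the
resulting bundle.
\end{proof}

\section{Proof of the main results}\label{proofs}

It remains to see how $z$ depends on the frame.

\begin{Lemma}\label{change}
Let $z,w\in T$. The bundle $\xi_z$ has a $w$-frame if and only if some
path in $T$ starts in $Z_-w$ and ends in $zZ_+$.
\end{Lemma}

\begin{proof}
Let $s_\pm$ be a $z$-frame. Any pair of smooth sections has the form
$s_\pm f_\pm$ with $f_\pm\colon D_\pm\to G$ smooth. It is a $w$-frame
exactly when
\begin{align}
f_\pm(kx)&=\rho_\pm(k)\,f_\pm(x)\,\rho_\pm(k)^{-1}
&&(k\in U_\pm,\ x\in D_\pm),\label{G1}\\
f_-(c(t))\,w&=z\,f_+(c(t))&&(|t|<1).\label{G2}
\end{align}

Suppose that these hold. The left side of \eqref{G2} is defined on
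$[-1,1)$ and the right side on $(-1,1]$, so together they form a path
$y\colon I\to G$. By \eqref{G1}, $f_\pm(x)$ commutes with $\rho_\pm(k)$
whenever $k$ fixes $x$. Hence $y$ lies in $T$, with $y(-1)\in Z_-w$
and $y(1)\in zZ_+$.

Conversely, take such a path $y$. We may assume it smooth and constant
near its ends. The paths $y_-=yw^{-1}$ and $y_+=z^{-1}y$ centralize
$\rho_-(H)$ and $\rho_+(H)$ respectively. By (D2), the formula
$$f_\pm(k\,c(t))=\rho_\pm(k)\,y_\pm(t)\,\rho_\pm(k)^{-1}$$
therefore defines a smooth function on $D_\pm$ minus its centre. Since
$y_\pm(\pm1)\in Z_\pm$, this function is constant near the centre, and
so extends smoothly. Equations \eqref{G1} and \eqref{G2} hold by
construction.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemmas \ref{exist} and \ref{glue}, $z\mapsto\xi_z$ maps $T$ onto
$J^{-1}([\rho_-],[\rho_+])$, and $\xi_z\cong\xi_w$ if and only if
$\xi_z$ has a $w$-frame. Lemma~\ref{change} now gives a bijection
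\begin{equation}\label{main}
J^{-1}([\rho_-],[\rho_+])\cong
\pi_0(Z_-)\backslash\pi_0(T)/\pi_0(Z_+).
\end{equation}
Take $(\rho_-,\rho_+)=(\alpha,\beta)$. The set $T$ is nonempty exactly
when the restrictions to $H$ are conjugate, which proves (i). If both
restrictions equal $\gamma$, then $T=Z_\gamma$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition C]
Take $(\rho_-,\rho_+)=(\alpha,\beta)$. These have the same restriction
$\gamma$ to $H$. Construct a $z$-frame as in Lemma~\ref{exist},
starting from $a_\pm=\tilde c(\pm1)$, and write
$\tilde c(t)=s_\pm(c(t))\,u_\pm(t)$. Since $\tilde c$ is isotropic,
$u_\pm$ is a path in $Z_\gamma$, and $u_\pm(\pm1)=e$. Thus
$z=u_-(0)u_+(0)^{-1}$ lies in the identity component of $Z_\gamma$.
By \eqref{main}, $\xi\cong\xi_e$, and $\psi_e$ restricts to
$\bar\psi(\alpha,\beta)$ on the equator.
\end{proof}

\begin{proof}[Proof of Theorem A]
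Here $H$ is trivial, so $T=G$ is connected. By \eqref{main}, each
fibre of $J$ consists of the single bundle $\xi_e$, whose transition
function on the equator is $\bar\psi(\alpha,\beta)$.
\end{proof}

\section{Examples}\label{examples}

Formula \eqref{psi} displays the bundles in a fibre of $J$. We
illustrate this on two examples from \cite[\S\,7]{HH1}.

\begin{ccote}{\it $n=2$ and $G=O(2)$.}
Let $\rho_-(A)=A^p$ and $\rho_+(A)=A^q$, so that $T=O(2)$. If $pq=0$,
one of $Z_\pm$ is $O(2)$ and there is one bundle. Otherwise
$Z_\pm=SO(2)$ and there are two, given by $z=e$ and by a reflection
$z$. Their transition functions are $A^{p-q}$ and $A^{p+q}z$.
\end{ccote}

\begin{ccote}{\it $n\geq5$ odd and $G=SO(n)$.}
Let $\rho_\pm$ be the identity. Then $Z_\pm$ is trivial and
$T=\{e,R\}$, where $R=\operatorname{Diag}(-1,\dots,-1,1)$. There are
two bundles, with transition functions $e$ and $ARA^{-1}$.
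\end{ccote}

\section{A more general setting}\label{general}

Let $\Pi$ be a compact Lie group, and let $X$ be a closed connected
$\Pi$-manifold whose orbit space is an interval. This includes the
special $\Pi$-manifolds over $I$ of \cite{HH1}.

We recall the standard description of $X$ given by the slice theorem
(see \cite{Mo}, \cite[\S\,1]{GZ} or \cite[\S\,6.3]{AB}). Choose an
invariant metric in which the two non-principal orbits are at distance
$2$, and a minimal geodesic $c\colon I\to X$ between them. Then $c$
meets each orbit once, and the points $c(t)$ with $|t|<1$ have a
common stabilizer $H$. Let $U_\pm$ be the stabilizer of $c(\pm1)$.
Let $D_\pm\subset X$ be the image, under the exponential map, of the
open ball of radius $2$ normal to the orbit at $c(\pm1)$. Then (D1)
and (D2) hold, and the action induces diffeomorphisms
\begin{equation}\label{tube}
\Pi\times_{U_\pm}D_\pm\cong X_\pm:=X-\Pi\,c(\mp1).
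\end{equation}

For a $(\Pi,G)$-bundle $\xi$ over $X$, let $J(\xi)$ be the pair of
conjugacy classes of isotropy representations over $c(-1)$ and $c(1)$.
We regard $J$ as a map on isomorphism classes. For compact $G$, the
following is \cite[Theorem~8.12]{HH1}.

\begin{Theorem}\label{cohom}
Let $G$ be any Lie group, and let $\rho_\pm\colon U_\pm\to G$ be smooth
homomorphisms.
\begin{enumerate}
\item The pair $([\rho_-],[\rho_+])$ is in the image of $J$ if and
only if $\rho_-|_H$ and $\rho_+|_H$ are conjugate in $G$.
\item If $\rho_-|_H=\rho_+|_H=\rho$, there is a bijection
$$J^{-1}([\rho_-],[\rho_+])\cong
\pi_0(Z_{\rho_-})\backslash\pi_0(Z_\rho)/\pi_0(Z_{\rho_+}).$$
\end{enumerate}
\end{Theorem}

\begin{proof}
Define $T$ and frames as in (\ref{frames}). The proofs of Lemmas
\ref{exist} and \ref{change} use only (D1), (D2) and the compactness
of $\Pi$. So \eqref{main}, and with it the theorem, follows once we
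have Lemma~\ref{glue} for $X$.

By \eqref{tube}, the homomorphism $\rho_\pm$ gives an associated
$(\Pi,G)$-bundle over $X_\pm$, namely
$$E_\pm=\Pi\times_{U_\pm}(D_\pm\times G),\qquad
[Ak,x,g]_\pm=[A,kx,\rho_\pm(k)g]_\pm .$$
By (D2), its restriction to $X_-\cap X_+$ is
$\Pi\times_H((-1,1)\times G)$, where $H$ acts on $G$ through
$\rho_\pm$. For $z\in T$, the map $g\mapsto zg$ intertwines these two
actions of $H$. We can therefore glue $E_+$ to $E_-$ by
$$[A,c(t),g]_+\longmapsto[A,c(t),zg]_-\qquad(|t|<1).$$
The result is a $(\Pi,G)$-bundle $\xi_z$, with the $z$-frame
$x\mapsto[1,x,e]_\pm$.

If $\xi$ is any bundle with a $z$-frame $s_\pm$, the smooth
equivariant maps $[A,x,g]_\pm\mapsto A\,s_\pm(x)\,g$ are well defined
by \eqref{F1} and agree on the overlap by \eqref{F2}. They form a map
of principal bundles $\xi_z\to\xi$ over the identity of $X$, which is
necessarily an isomorphism.
\end{proof}

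\begin{Remark}
In \cite{HH1}, the groups $U_\pm$ may be taken from any section $c'$
of $X\to I$ with constant stabilizer $H$ over the interior.
Theorem~\ref{cohom} covers this case too. Reparametrize $c'$ so that
$c'(t)\in\Pi\,c(t)$, and translate $c$ so that $c(0)=c'(0)$. By
continuity, $c'(t)=\nu(t)c(t)$ for $|t|<1$, with $\nu(t)$ in the
identity component of $N(H)/H$.

This component lies in the image of the centralizer $L$ of $H$ in
$\Pi$. Indeed, conjugation by $H$ is trivial on $N(H)/H$, so $H$ fixes
pointwise an invariant complement to $\operatorname{Lie}H$ in
$\operatorname{Lie}N(H)$. As $L$ is compact, it follows that
$c'(\pm1)=\nu_\pm c(\pm1)$ for some $\nu_\pm\in L$. Conjugation by
$\nu_\pm$ carries $U_\pm$ onto the stabilizer of $c'(\pm1)$ and is the
identity on $H$. It also identifies the isotropy representation at any
point $a$ over $c(\pm1)$ with that at $\nu_\pm a$. The statements for
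$c$ and $c'$ are therefore equivalent.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AB} M.~M. Alexandrino and R.~G. Bettiol, \emph{Lie groups and
geometric aspects of isometric actions}, Springer, 2015.

\bibitem{B} G.~E. Bredon, \emph{Introduction to compact transformation
groups}, Academic Press, 1972.

\bibitem{D} T.~tom Dieck, \emph{Faserb\"undel mit Gruppenoperation},
Arch. Math. \textbf{20} (1969), 136--143.

\bibitem{GZ} K.~Grove and W.~Ziller, \emph{Curvature and symmetry of
Milnor spheres}, Ann. of Math. \textbf{152} (2000), 331--367.

\bibitem{HH1} I.~Hambleton and J.-C. Hausmann, \emph{Equivariant
principal bundles over spheres and cohomogeneity one manifolds}, Proc.
London Math. Soc. \textbf{86} (2003), 250--272; arXiv:math/0103134.

\bibitem{HH2} I.~Hambleton and J.-C. Hausmann, \emph{Equivariant
bundles and isotropy representations}, Groups Geom. Dyn. \textbf{4}
(2010), 127--162.

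\bibitem{Ja} K.~J\"anich, \emph{Differenzierbare Mannigfaltigkeiten
mit Rand als Orbitr\"aume differenzierbarer $G$-Mannigfaltigkeiten
ohne Rand}, Topology \textbf{5} (1966), 301--320.

\bibitem{K} M.~K. Kim, \emph{Classification of equivariant vector
bundles over two-sphere}, arXiv:1005.0681.

\bibitem{L} R.~K. Lashof, \emph{Equivariant bundles}, Illinois J.
Math. \textbf{26} (1982), 257--271.

\bibitem{LM} R.~K. Lashof and J.~P. May, \emph{Generalized equivariant
bundles}, Bull. Soc. Math. Belg. S\'er. A \textbf{38} (1986),
265--271.

\bibitem{Ma} H.~Matsunaga, \emph{Note on bundles over spheres with
group actions}, Mem. Fac. Sci. Shimane Univ. \textbf{20} (1986),
21--24.

\bibitem{Mo} P.~S. Mostert, \emph{On a compact Lie group acting on a
manifold}, Ann. of Math. \textbf{65} (1957), 447--455.

\bibitem{St} N.~Steenrod, \emph{The topology of fibre bundles},
Princeton University Press, 1951.

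\end{thebibliography}
\end{document}
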